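\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\endproof{$\triangle$}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Characteristic classes and chains of Borel reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix an algebraically closed field $k$, of any characteristic, and a
reductive group $G$ over $k$. A characteristic class of degree $i$
attaches to every principal $G$-bundle $E \to X$ an element $c(E)$ of the
operational Chow group $A^iX$, compatibly with pullback. Write
$\mathcal C(G)$ for the graded ring of such classes on \'etale locally
trivial bundles, and $\mathcal C_{Zar}(G)$ for the ring obtained by
allowing only Zariski locally trivial bundles. Edidin and Graham \cite{EG}
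computed the second ring integrally and the first rationally. We give a
proof of their theorem in which the main step is the division of a
polynomial in one variable by two linear factors.

Choose a maximal torus and a Borel subgroup $T \subset B \subset G$. Let
$W$ be the Weyl group, and $S=S(\hat T)$ the symmetric algebra over $\Z$
of the character group of $T$. Characters of $T$ are also characters of
$B$, so a principal $B$-bundle $F \to X$ gives a ring homomorphism
$$S \to A^*X, \qquad f \mapsto f(F),$$
sending a character $\lambda$ to $c_1(F \times^B k_\lambda)$. For a
$G$-bundle $E \to X$, let $\pi: E/B \to X$ be its flag bundle. The
homomorphism given by the $B$-bundle $E \to E/B$ is denoted
$\Phi_E: S \to A^*(E/B)$, and its line bundles are denoted $L_\lambda$.

\begin{thm}[Edidin--Graham] \label{t.main}
$(a)$ For $f \in S^W$ and a Zariski locally trivial $G$-bundle $E \to X$,
exactly one class $c_f(E) \in A^*X$ satisfies $\pi^*c_f(E)=\Phi_E(f)$, and
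$c_f$ is a characteristic class of such bundles. With rational
coefficients this holds for all principal $G$-bundles.

$(b)$ The rule $f \mapsto c_f$ gives a ring isomorphism
$S^W \simeq \mathcal C_{Zar}(G)$.

$(c)$ It also gives a ring isomorphism
$S^W \otimes \Q \simeq \mathcal C(G) \otimes \Q$.
\end{thm}

{\bf Discussion.} The main point is that the two pullbacks of $\Phi_E(f)$
to $E/B \times_X E/B$ agree integrally. In \cite{EG} this is proved on a
classifying space. Vistoli's construction of rational classes
\cite{Vistoli} shows that the difference is torsion, and an algebraic
Leray--Hirsch theorem shows that there is no torsion in the universal
case. To reach that case, one passes to quasi-projective schemes using
Chow envelopes and Kimura's results \cite{Kimura}. One then uses Totaro's
classifying maps \cite[Theorem 1.3]{Totaro}, which are built from
Jouanolou's device and geometric invariant theory. With the later
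equivariant theory \cite{EG2}, \cite{Brion}, the universal identity can
instead be checked by localization at the $T$-fixed points of $G/B$, but
it must still be carried over to an arbitrary singular base.

None of these results is used below. We prove the identity directly on the
given base, with integer coefficients. No torsion has to be excluded,
quasi-projectivity plays no part, and the existence of the rational classes
is a consequence rather than an input.

The ingredients have the following sources. The relations on a
$\P^1$-bundle in Lemma \ref{l.rankone} go back to Bott and Samelson
\cite{BS} and Demazure \cite[\S 2]{Demazure} (cf.\ \cite[\S 10]{CPZ}).
Holm and Sjamaar \cite{HS} use these relations, and towers of such bundles,
for a related descent problem in topology, with certain primes inverted.
Lemma \ref{l.descent} is a case of Kimura's descent theorem
\cite[Theorem 2.3]{Kimura}; we include a proof. The plan of descending
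from $E/B$ and the argument for $W$-invariance in Lemma \ref{l.borel} come
from \cite{EG}. That lemma also uses the standard contraction of $B$ to
$T$, and the idea of Bogomolov and Totaro of removing a subset of high
codimension from a vector bundle \cite{Totaro}. Lemma \ref{l.transfer} is
the transfer underlying Grothendieck's torsion index \cite{Groth} (cf.\
\cite[Theorem 1.3]{Totaro2}). What appears to be new is the proof of
Proposition \ref{p.key}, and the resulting elementary proof of the whole
theorem.

\medskip

{\bf Example.} For $G=PGL(2)$ we have $S=\Z[\alpha]$ and
$S^W=\Z[\alpha^2]$. The flag bundle is a $\P^1$-bundle, and the identity to
be proved says that $c_1(N)^2$, where $N$ is the normal bundle of a
section, does not depend on the section. Our proof deduces this from
$(\alpha+2t)^2-\alpha^2=4t(t+\alpha)$.

\medskip

{\bf Remark on the proof.} The general case differs little from the
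example. Over a function field, any two reductions of $E$ to $B$ are joined
by a chain of reductions in which neighbors are sections of a common
$\P^1$-bundle. Invariance of $f$ under one simple reflection takes care of
each link.

\medskip

{\bf Notation:} Schemes are of finite type over $k$, and a variety is an
integral scheme. We write $A_*$ for Chow groups. A class in $A^iX$ is a
family of maps $A_*X' \to A_{*-i}X'$, one for each $X' \to X$, commuting
with proper pushforward, flat pullback and refined Gysin maps
\cite[Chapter 17]{Fulton}. Base changes of $\pi$ are again called $\pi$.
As usual $G$ is connected (but see the final remark).

The roots of $B$ are taken to be negative. A simple root $\alpha$ has a
reflection $s_\alpha$ and a minimal parabolic subgroup $P_\alpha \supset B$.
We use the following standard facts.
\begin{itemize}
\item[(i)] Principal $T$-bundles and $B$-bundles are Zariski locally
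trivial \cite{Serre}.
\item[(ii)] For a field $K \supset k$, the group $G(K)$ is generated by
$B(K)$ and the $P_\alpha(K)$, by the Bruhat decomposition
\cite[21.15]{Borel}.
\item[(iii)] $P_\alpha/B \simeq \P^1$. Its tangent space at the base point
is $k_\alpha$, and $L_\lambda$ has degree
$\langle\lambda,\alpha^\vee\rangle$ on it \cite[II.5.2]{Jantzen}.
\item[(iv)] Some $L_\mu$ is ample on $G/B$ \cite[II.4.4]{Jantzen}.
\end{itemize}

\paragraph{Reduction to fundamental classes}
A {\it modification} of a variety $V$ is a proper birational map from a
variety $V'$ to $V$. Suppose $V$ maps to $X$. Then finitely many rational
maps over $X$ from $V$ to a proper $X$-scheme become morphisms on a
modification, namely on the closure of their joint graph.

\begin{lemma} \label{l.test}
Let $a \in A^*X$. If every variety $V$ mapping to $X$ has a modification
$V'$ with $a \cap [V']=0$, then $a=0$.
\end{lemma}
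Proof: For any $X' \to X$, the group $A_*X'$ is generated by the
pushforwards of the classes $[V']$, as $V$ runs over the subvarieties of
$X'$. The class $a$ commutes with proper pushforward. \endproof

\paragraph{Bundles induced from the Borel subgroup}
We first determine the values of a characteristic class on bundles whose
structure group reduces to $B$. A $T$-bundle will be regarded as a
$B$-bundle through $T \subset B$.

\begin{lemma} \label{l.borel}
For $c \in \mathcal C_{Zar}(G)$ there is a unique $f \in S$ such that
$c(F \times^B G)=f(F)$ for all $B$-bundles $F$. Moreover $f \in S^W$.
\end{lemma}
Proof: We may assume $c$ has degree $i$. A basis of $\hat T$ identifies
$T$-bundles with $r$-tuples of line bundles, where $r=\dim T$. Let $F_0$ be
the $T$-bundle on $(\P^n)^r$ given by the bundles $\mathcal O(1)$ of the
factors. By \cite[Theorem 3.3, Corollary 17.4]{Fulton}, the map
$S \to A^*((\P^n)^r)$, $f \mapsto f(F_0)$, is bijective in degrees at most
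$n$. Taking $n$ large gives uniqueness. Now fix $n \geq i$, and define $f$
of degree $i$ by $f(F_0)=c(F_0 \times^B G)$. The difference
$$\delta(F)=c(F \times^B G)-f(F)$$
commutes with pullback and vanishes on $F_0$. By Lemma \ref{l.test}, to
prove $\delta=0$ it suffices to show that $\delta(F) \cap [V]=0$ for every
$B$-bundle $F$ on a variety $V$.

Step 1: Suppose $F$ is a $T$-bundle $(N_1,\ldots,N_r)$. In the total space
of $\bigoplus_j N_j^{\oplus(n+1)}$, let $U$ be the open set where each of
the $r$ components is nonzero. Its complement has codimension greater than
$i$, so flat pullback $A_{\dim V-i}V \to A_{\dim U-i}U$ is bijective
\cite[Proposition 1.8, Theorem 3.3]{Fulton}. On $U$, each $N_j$ is
generated by $n+1$ tautological sections, so $F$ becomes a pullback of
$F_0$. Thus $\delta(F) \cap [U]=0$, and hence $\delta(F) \cap [V]=0$.

Step 2: For general $F$, choose a cocharacter $\gamma$ of $T$ pairing
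positively with the roots of $B$. Conjugation by $\gamma(u)$ fixes $T$ and
multiplies each root coordinate of $B$ by a positive power of $u$. It
therefore extends to a family of homomorphisms $\theta_u: B \to B$,
$u \in \A^1$, with $\theta_1$ the identity and $\theta_0(B)=T$. Applying
$\theta_u$ to the transition functions of $F$ gives a $B$-bundle
$\mathcal F$ on $V \times \A^1$, which is $F$ at $u=1$ and a $T$-bundle at
$u=0$. The Gysin restrictions of $\delta(\mathcal F) \cap [V \times \A^1]$
to these two fibers are equal \cite[Corollary 6.5]{Fulton}. The first is
$\delta(F) \cap [V]$, and the second is zero by Step 1.

Finally, conjugate the transition functions of $F_0$ by a representative
of $w \in W$. The resulting $T$-bundle $F_0^w$ induces the same $G$-bundle
as $F_0$, up to isomorphism. Hence $(w^{-1}f)(F_0)=f(F_0^w)=f(F_0)$, and so
$w^{-1}f=f$. \endproof

\paragraph{Descent from the flag bundle}
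Let $E \to X$ be a $G$-bundle and put $Y=E/B$. Call $p \in A^*Y$
{\it balanced} if $g^*p=h^*p$ for all pairs of morphisms $g,h: Z \to Y$
with $\pi g=\pi h$.

\begin{lemma} \label{l.descent}
If $E$ is Zariski locally trivial, then $\pi^*: A^*X \to A^*Y$ is injective
and its image contains every balanced class.
\end{lemma}
Proof: Let $X' \to X$ be any morphism and put $Y'=Y \times_X X'$. By local
triviality we can choose, for each subvariety $V \subset X'$, a subvariety
$\tilde V \subset Y'$ mapping birationally onto $V$. Thus
$\pi_*: A_*Y' \to A_*X'$ is surjective. Since
$a \cap \pi_*z=\pi_*(\pi^*a \cap z)$, it follows that $\pi^*$ is injective.

Let $p \in A^iY$ be balanced. Define a homomorphism $c$ from cycles on $X'$
to $A_*X'$ by $c[V]=\pi_*(p \cap [\tilde V])$. We claim that
\begin{equation} \label{e.push}
c(\pi_*z)=\pi_*(p \cap z) \quad \mbox{for every cycle $z$ on $Y'$.}
\end{equation}
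Take $z=[Z]$ with $Z$ a subvariety. Put $V=\pi(Z)$ and write
$\pi_*[Z]=m[V]$, where $m=0$ if $\dim Z>\dim V$. On a modification $Z'$ of
$Z$, the inclusion of $Z$ and the rational map
$Z \to V \dashrightarrow \tilde V$ give proper morphisms $g,h: Z' \to Y'$
with $\pi g=\pi h$. We have $g_*[Z']=[Z]$ and $h_*[Z']=m[\tilde V]$, so
$$\pi_*(p \cap [Z])=(\pi g)_*(g^*p \cap [Z'])
=(\pi h)_*(h^*p \cap [Z'])=m\,c[V].$$
This proves (\ref{e.push}).

The divisor of a rational function on $V$ is the pushforward of its divisor
on $\tilde V$ \cite[Proposition 1.4]{Fulton}. So by (\ref{e.push}), $c$
respects rational equivalence. Proper pushforwards, flat pullbacks and
refined Gysin maps commute with $p$ and with $\pi_*$
\cite[Proposition 1.7, Theorem 6.2]{Fulton}. As $\pi_*$ is surjective,
(\ref{e.push}) shows that they commute with $c$. Thus $c \in A^iX$.
Finally, a morphism $X' \to Y$ gives a section $\sigma$ of $Y' \to X'$, and
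for $x \in A_*X'$ we get $c \cap x=\pi_*(p \cap \sigma_*x)=p \cap x$. This
says that $\pi^*c=p$. \endproof

\medskip

Without local triviality there is a denominator, which is the same for all
bundles.

\begin{lemma} \label{l.transfer}
There are an integer $d>0$, depending only on $G$, and additive maps
$\tr_E: A^i(E/B) \to A^iX$, commuting with base change, such that
$\tr_E(\pi^*a)=da$ for all $a$, and $\pi^*\tr_E(p)=dp$ for all balanced
$p$.
\end{lemma}
Proof: With $\mu$ as in (iv), put $\xi=c_1(L_\mu)^{\dim G/B}$, and let
$d>0$ be the degree of this class on $G/B$. Since $\pi$ is flat and proper,
the formula
$$\tr_E(p) \cap x=\pi_*(p \cap \xi \cap \pi^*x), \qquad x \in A_*X',$$
defines an operational class, compatibly with base change
\cite[\S\S 17.2, 17.4]{Fulton}. For a variety $V$ over $X$, the class
$\pi_*(\xi \cap \pi^*[V])$ is a multiple of $[V]$ for dimension reasons.
An \'etale base change trivializing $E$ shows that the multiple is $d$.
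Hence $\tr_E(\pi^*a)=da$.

Let $\pi_1,\pi_2: Y \times_X Y \to Y$ be the projections. Then $\pi_1$ is
the flag bundle of $\pi^*E$, so for balanced $p$,
$$\pi^*\tr_E(p)=\tr_{\pi^*E}(\pi_2^*p)=\tr_{\pi^*E}(\pi_1^*p)=dp.
\quad \triangle$$

\paragraph{Proof of the theorem}
We deduce the theorem from the following proposition, which is proved
afterwards.

\begin{prop} \label{p.key}
For every principal $G$-bundle $E$ and every $f \in S^W$, the class
$\Phi_E(f)$ is balanced.
\end{prop}

Granting this, Lemma \ref{l.descent} gives the existence and uniqueness of
$c_f(E)$ for Zariski locally trivial $E$. Lemma \ref{l.transfer} gives them
rationally for all $E$, with $c_f(E)=d^{-1}\tr_E\Phi_E(f)$. In both cases
uniqueness implies that $c_f(E)$ commutes with pullback and is additive and
multiplicative in $f$. This proves (a).

For a $B$-bundle $F$, the flag bundle of $F \times^B G$ has a canonical
section. Pulling the equation in (a) back along it gives
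$c_f(F \times^B G)=f(F)$. So $f \mapsto c_f$ is injective, by the
uniqueness in Lemma \ref{l.borel}. Conversely, given
$c \in \mathcal C_{Zar}(G)$, take $f \in S^W$ as in that lemma. Since
$\pi^*E$ is induced from the $B$-bundle $E \to E/B$,
\begin{equation} \label{e.split}
\pi^*c(E)=c(\pi^*E)=\Phi_E(f).
\end{equation}
Thus $c=c_f$, proving (b).

For (c), let $\rho: \mathcal C(G) \to \mathcal C_{Zar}(G)=S^W$ be
restriction, and define $\kappa: S^W \to \mathcal C(G)$ by
$\kappa(f)(E)=\tr_E\Phi_E(f)$. By (a) and Lemma \ref{l.transfer},
$\rho\kappa=d$. If $c \in \mathcal C(G)$ and $f=\rho(c)$, then
(\ref{e.split}) holds for every $E$, because $\pi^*E$ is always induced
from $B$. Applying $\tr_E$ gives $\kappa\rho=d$. Therefore
$\rho \otimes \Q$ is a ring isomorphism, with inverse
$f \mapsto d^{-1}\kappa(f)=c_f$. \endproof

\medskip

Proof of Proposition \ref{p.key}: Two maps $Z \to E/B$ over $X$ are two
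sections of the flag bundle pulled back to $Z$. So by Lemma \ref{l.test}
it is enough to take a $G$-bundle $E$ on a variety $V$, with sections
$\sigma,\tau$ of $E/B$, and to prove that
$\sigma^*\Phi_E(f)=\tau^*\Phi_E(f)$ on some modification of $V$.

Let $K=k(V)$. Each section reduces $E$ to a $B$-bundle. By (i), $E$ is
therefore Zariski locally trivial, and $\sigma,\tau$ lift generically to
points $e,e' \in E(K)$. By (ii) we can write $e'=e\,g_1 \cdots g_m b$, with
$g_j \in P_{\alpha_j}(K)$ and $b \in B(K)$. This gives rational sections
$$\sigma_j=e\,g_1 \cdots g_jB \qquad (0 \leq j \leq m)$$
of $E/B$, with $\sigma_0=\sigma$ and $\sigma_m=\tau$. Replace $V$ by a
modification on which they are all morphisms. The images of $\sigma_{j-1}$
and $\sigma_j$ in $E/P_{\alpha_j}$ agree generically, hence everywhere. It
remains to apply the next lemma $m$ times. \endproof

\begin{lemma} \label{l.rankone}
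Let $E$ be a Zariski locally trivial $G$-bundle on a variety $V$, and let
$\sigma,\tau$ be sections of $E/B$ inducing the same section of
$E/P_\alpha$. If $f \in S$ is fixed by $s_\alpha$, then
$\sigma^*\Phi_E(f)=\tau^*\Phi_E(f)$.
\end{lemma}
Proof: Let $C \subset E/B$ be the inverse image of the common section of
$E/P_\alpha$. Then $q: C \to V$ is a $\P^1$-bundle with sections $\sigma$
and $\tau$. By (iii), the Cartier divisor $D=\sigma(V)$ in $C$ has normal
bundle $\sigma^*L_\alpha$. So
$$M=\mathcal O(D) \otimes q^*\sigma^*L_\alpha^{-1}$$
has degree one on the fibers and is trivial on $D$. A line bundle on $C$ of
degree zero on the fibers is a pullback from $V$, by cohomology and base
change \cite[III.12.11, Exercise III.12.4]{Hartshorne}, and so is
determined by its restriction to $D$. With (iii), this gives
\begin{equation} \label{e.line}
L_\lambda|_C \simeq q^*\sigma^*L_\lambda \otimes
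M^{\langle\lambda,\alpha^\vee\rangle}.
\end{equation}

Define ring homomorphisms $\psi: S \to S[t]$ and $\phi: S[t] \to A^*C$ by
$$\psi(\lambda)=\lambda+\langle\lambda,\alpha^\vee\rangle t, \qquad
\phi(\lambda)=c_1(q^*\sigma^*L_\lambda), \qquad \phi(t)=c_1(M).$$
By (\ref{e.line}), $\Phi_E(f)|_C=\phi(\psi(f))$. Also
$$\phi\bigl(t(t+\alpha)\bigr)=c_1(M)\,c_1(\mathcal O(D))=0,$$
because $c_1(\mathcal O(D))$ takes any cycle over $C$ to a class supported
over $D$, where $M$ is trivial.

The polynomial $\psi(f)$ takes the value $f$ at $t=0$, and the value
$s_\alpha f=f$ at $t=-\alpha$. Since $S$ is a domain and $\alpha \neq 0$,
the difference $\psi(f)-f$ is divisible by $t(t+\alpha)$ in $S[t]$.
Therefore
$$\Phi_E(f)|_C=\phi(f)=q^*\sigma^*\Phi_E(f).$$
Pulling back by $\tau$ proves the lemma. \endproof

\medskip

{\bf Remark.} The proof also covers disconnected $G$, with $W=N_G(T)/T$.
In (ii) one adds as generators the elements of $G(k)$ normalizing both $T$
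and $B$. Right multiplication by such an element is an automorphism of
$E/B$ over $X$ which permutes the $L_\lambda$ through an element of $W$, and
so fixes $\Phi_E(f)$. This handles the extra links in the chain, and
nothing else changes.

\end{document}
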